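\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\acts}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Efficient Collaborative Communication\\
\large Via Semidefinite Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bedaywi, Emmons, Haghtalab, and Russell proved that if a common-interest game has a short protocol of utility $\alpha$, then a short protocol of utility $\alpha-\delta$ can be found in polynomial time. Their protocol sends $O(N\min\{m,N\}/\delta^2)$ bits, where $m$ is the number of actions and $N$ is the number of rectangles needed to reach utility $\alpha$.

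We give a simpler proof, with a better bound.
\begin{itemize}
\item The proof solves a semidefinite program and rounds it greedily. It needs no regularity lemma, no cut-norm algorithm, and neither Grothendieck's inequality nor John's theorem.
\item The algorithm is deterministic and its protocol sends $O(N/\delta^2)$ bits, for any number of actions.
\end{itemize}
The main observation is that weighting each rectangle by the probability of its column set turns a rectangular partition into an explicit solution of the program, in which Alice holds a single unit vector.
\end{abstract}

\section{Introduction}

Suppose that two agents could reach a good joint decision after a brief exchange. Why should they be able to \emph{find} such an exchange? And how much machinery does it take to prove that they can?

\citet{BEHR} answer the first question through regularity. They replace the game by a coarse version that no short protocol can tell apart from it, and have the agents report their coarse observations. Their guarantee assumes only that a short, useful protocol exists. Earlier utility guarantees, based on agreement, needed structural assumptions on the game \citep{FNW,Collina}.

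Preserving the value of every short protocol is more than the task requires, since one good protocol is enough. This suggests a more direct question.
\begin{quote}
\emph{Can we relax the search for a good protocol to a convex program, and round the answer?}
\end{quote}
We show that we can, and that each of the two steps is a short calculation.

\subsection{Our Model and Results}

We work in the model of \citet{BEHR}, recalled in Section~\ref{sec:prelim}. Alice and Bob have correlated observations, each taking at most $n$ values. A third agent, Charlie, reads their messages and picks one of $m$ actions. We write $CC_\alpha(G)$ for the fewest bits, and $N_\alpha(G)\le 2^{CC_\alpha(G)}$ for the fewest rectangles, that allow expected utility $\alpha$ in the game $G$.

\begin{theorem}[Theorem~\ref{thm:main} Informally]
For every attainable $\alpha$ and every $\delta>0$, a deterministic $\mathrm{poly}(n,m,1/\delta)$-time algorithm finds a communication policy with utility at least $\alpha-\delta$ and length
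\[
O\!\left(\frac{N_\alpha(G)}{\delta^2}\right)\le O\!\left(\frac{2^{CC_\alpha(G)}}{\delta^2}\right).
\]
\end{theorem}

This implies the main theorem of \citet[Theorems 1.1 and 4.1]{BEHR}, whose bound is larger by a factor of $\min\{m,N_\alpha(G)\}$. Theorem~\ref{thm:budget} likewise improves the guarantee of their Theorem 4.8, in which the bit budget is fixed and $\alpha$ is not given.

\paragraph{Comparison to the Proof by Regularity.}
The earlier proof establishes a weighted, simultaneous form of the weak regularity lemma of \citet{FK}, calling the cut-norm algorithm of \citet{AN} at each step. Three transfer lemmas then relate the original and coarsened games. The strongest of these combines Grothendieck's inequality with a bound on the factorization norm in terms of rank \citep{LMSS}, which in turn rests on John's ellipsoid theorem.

None of these results is used here. Beyond elementary facts, we import only the polynomial-time solvability of semidefinite programs. The earlier proof also needs this, inside the cut-norm algorithm.

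\subsection{Techniques and Proof Overview}

\paragraph{Only Alice Needs to Compress.}
We let Bob choose the action after he hears from Alice. In the relaxation, Alice's observation $x$ determines a vector $u_x$ in the unit ball, Bob's observation $y$ determines a matrix $V_y$, and $V_yu_x$ is a distribution over actions. Optimizing over such \emph{vector policies}, subject to $\E\norm{V_y}_F^2\le N$, is a semidefinite program.

\paragraph{From Rectangles to Vectors.}
Given a partition into $N$ rectangles, use one coordinate for each. Alice multiplies that coordinate by the square root of the probability of the rectangle's column set, and Bob divides by the same number. The rectangles meeting a row partition the columns, so Alice gets a unit vector. On Bob's side, each rectangle contributes exactly $1$ to $\E\norm{V_y}_F^2$.

\paragraph{From Vectors to Bits.}
Alice describes $u_x$ by $k$ signs, the coefficients of $k$ public directions. Choosing the directions and signs greedily lets Bob estimate $V_yu_x$ with mean squared error at most $4N/k$. Finally, Bob announces his action. This is cheap, because all but $k$ actions can be discarded in advance.

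\section{Preliminaries}
\label{sec:prelim}

We write $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_F$ for the Frobenius norm, $e_i$ for the standard basis vectors, and $\Delta(\B)\subseteq\R^{\B}$ for the simplex of distributions on a finite set $\B$.

\subsection{The Communication Game}

A game $G=\langle\acts,\Omega_A,\Omega_B,\mu,r\rangle$ has $m=|\acts|$ actions and observation sets of size at most $n$. A pair $(x,y)\in\Omega_A\times\Omega_B$ is drawn from an arbitrary distribution $\mu$. Alice sees $x$, Bob sees $y$, and action $a$ earns $r(a;x,y)\in[-1,1]$. Expectations without a subscript are over $(x,y)\sim\mu$. We keep the standing normalization of \citet{BEHR},
\begin{equation}
\label{eq:normal}
\sum_{a\in\acts}\E\big[r(a;x,y)^2\big]\le1 .
\end{equation}
Let $\mu_B$ be the marginal of $y$. We delete every $y$ with $\mu_B(y)=0$, which affects no expected reward. All input numbers are rational, and polynomial running times include a polynomial dependence on their bit length.

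In a \emph{communication policy} $\pi$, Alice and Bob exchange bits deterministically, each bit depending on the speaker's observation and the earlier bits. The transcript determines Charlie's action $\pi(x,y)$. The \emph{length} of $\pi$ is the largest number of bits sent, and its \emph{value} is $\pi(G)=\E[r(\pi(x,y);x,y)]$. Our policies are output as polynomial-size tables of messages.

\begin{definition}[Partition Number]
A \emph{labeled partition} of size $\ell$ is a partition of $\Omega_A\times\Omega_B$ into nonempty rectangles $R_1\times C_1,\dots,R_\ell\times C_\ell$, together with actions $a_1,\dots,a_\ell$. Its \emph{value} is the expected reward of playing $a_i$ on $R_i\times C_i$. The number $N_\alpha(G)$ is the least size of a labeled partition of value at least $\alpha$, or $\infty$ if there is none.
\end{definition}

When finite, $N_\alpha(G)$ is at most $n^2$. Also $N_\alpha(G)\le2^{CC_\alpha(G)}$, since the pairs producing a given transcript form a rectangle.

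\subsection{Four-Wise Independent Signs}

The next lemma is standard \citep{ABI,Berger}. We include its proof.

\begin{lemma}[A Short List of Directions]
\label{lem:signs}
In time $\mathrm{poly}(d)$ one can construct a list $S$ of vectors in $\{\pm1\}^d$ such that, for $s$ uniform in $S$,
\[
\E_s\big[ss^T\big]=I
\qquad\text{and}\qquad
\E_s|\inner{g,s}|\ge\tfrac12\norm{g}\quad\text{for all }g\in\R^d .
\]
\end{lemma}
\begin{proof}
Fix distinct elements $\xi_1,\dots,\xi_d$ of a field of size $2^h\le2d$. For each polynomial $P$ of degree at most three over this field, list the vector whose $j$th sign is given by the first bit of $P(\xi_j)$. By interpolation, these signs are uniform and four-wise independent. Hence $\E_s[ss^T]=I$, and $Z=\inner{g,s}$ has $\E_sZ^2=\norm g^2$ and $\E_sZ^4\le3\norm g^4$. H\"older's inequality $(\E_sZ^2)^3\le(\E_s|Z|)^2\,\E_sZ^4$ gives $\E_s|Z|\ge\norm g/\sqrt3$.
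\end{proof}

\subsection{Semidefinite Programs}

We use the usual guarantee of the ellipsoid method \citep{GLS}, followed by an approximate Cholesky factorization.

\begin{fact}
\label{fact:sdp}
Consider a feasible semidefinite maximization program with rational data, whose linear constraints include an upper bound on the trace. In deterministic time polynomial in the input length and $\log(1/\eta)$, one can find rational vectors whose Gram matrix satisfies each linear constraint up to $\eta$ and has objective value at least the optimum minus $\eta$.
\end{fact}

\section{Vector Policies and How to Round Them}

\subsection{Vector Policies and the Two Main Lemmas}

\begin{definition}[Vector Policy]
Let $\B\subseteq\acts$. A \emph{vector policy on $\B$ of size at most $N$} consists of vectors $u_x\in\R^d$ and matrices $V_y\in\R^{\B\times d}$, for some $d$, such that for all $x$ and $y$,
\begin{equation}
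\label{eq:sdp}
\norm{u_x}^2\le1,\qquad \E\norm{V_y}_F^2\le N,\qquad V_yu_x\in\Delta(\B).
\end{equation}
Its \emph{value} is $\E\inner{r_{xy},V_yu_x}$, where $r_{xy}=(r(a;x,y))_{a\in\B}$.
\end{definition}

The constraints and the value are linear in the Gram matrix of the vectors $u_x$ and the rows of the matrices $V_y$. Maximizing the value is therefore a semidefinite program of order at most $n+n|\B|$, which we call $\mathrm{SDP}(\B,N)$. The first lemma says that this program is a relaxation, and the second rounds it.

\begin{lemma}[Relaxation]
\label{lem:relax}
For every labeled partition of size at most $N$ with labels in $\B$, there is a vector policy on $\B$ of size at most $N$ with the same value.
\end{lemma}

\begin{lemma}[Rounding]
\label{lem:round}
Given vectors $u_x\in\R^d$ with $\norm{u_x}\le1$, matrices $V_y\in\R^{\B\times d}$, and an integer $k\ge1$, one can compute directions $s_1,\dots,s_k\in\{\pm1\}^d$ and messages $b(x)\in\{\pm1\}^k$ such that
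\[
\hat u_x=\frac2k\sum_{j=1}^kb_j(x)s_j
\qquad\text{satisfies}\qquad
\E\norm{V_y(u_x-\hat u_x)}^2\le\frac4k\,\E\norm{V_y}_F^2 .
\]
The computation is deterministic and takes time polynomial in $k$ and the input length.
\end{lemma}

\subsection{Proof of the Relaxation Lemma (Lemma~\ref{lem:relax})}

\begin{proof}
Put $c_i=\mu_B(C_i)>0$ and define
\[
u_x=\sum_{i:\,x\in R_i}\sqrt{c_i}\;e_i,
\qquad
V_y=\sum_{i:\,y\in C_i}\frac1{\sqrt{c_i}}\;e_{a_i}e_i^T .
\]
For each $x$, the sets $C_i$ with $x\in R_i$ partition $\Omega_B$, so $\norm{u_x}^2=\sum_{i:\,x\in R_i}c_i=1$. Next, $\E\norm{V_y}_F^2=\sum_i\mu_B(C_i)/c_i\le N$. Finally, exactly one index $i$ has both $x\in R_i$ and $y\in C_i$, and for that index $V_yu_x=e_{a_i}$.
\end{proof}

\subsection{Proof of the Rounding Lemma (Lemma~\ref{lem:round})}

\begin{proof}
We follow the greedy form of Maurey's sampling argument \citep{Pisier,Jones}. Define
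\[
Q_x=\sum_y\mu(x,y)V_y^TV_y\succeq0,\qquad
\norm z_x^2=z^TQ_xz,\qquad
\tau=\sum_x\tr Q_x=\E\norm{V_y}_F^2 .
\]
After $t$ steps, let $w_x=tu_x-2\sum_{j\le t}b_j(x)s_j$ be the accumulated error. The potential $\sum_x\norm{w_x}_x^2$ starts at zero. We show that each step can be made to increase it by at most $4\tau$.

Put $z_x=w_x+u_x$. If the next direction is $s$ and the next sign for $x$ is $b$, the new error is $z_x-2bs$. Take the better sign for each $x$, and average over the list $S$ of Lemma~\ref{lem:signs}:
\begin{align*}
\E_s\min_{b=\pm1}\norm{z_x-2bs}_x^2
&=\norm{z_x}_x^2-4\E_s|\inner{Q_xz_x,s}|+4\tr Q_x
&&(\text{since }\E_s[ss^T]=I)\\
&\le\norm{z_x}_x^2-2\inner{Q_xz_x,u_x}+4\tr Q_x
&&(\text{Lemma~\ref{lem:signs} and }\norm{u_x}\le1)\\
&=\norm{w_x}_x^2-\norm{u_x}_x^2+4\tr Q_x
&&(\text{since }w_x=z_x-u_x).
\end{align*}
Summing over $x$ shows that some $s\in S$ increases the potential by at most $4\tau$. We find it by trying the whole list.

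After $k$ steps we have $w_x=k(u_x-\hat u_x)$, and so
\[
\E\norm{V_y(u_x-\hat u_x)}^2=\frac1{k^2}\sum_x\norm{w_x}_x^2\le\frac{4\tau}k .\qedhere
\]
\end{proof}

\section{Communicating with Rounded Vector Policies}

We now turn the two lemmas into a protocol with the following guarantee.

\begin{theorem}[Efficient Communication]
\label{thm:main}
There is a deterministic algorithm that, given a game $G$, a target $\alpha\in[-1,1]$ with $N_\alpha(G)<\infty$, and $\delta>0$, runs in time $\mathrm{poly}(n,m,1/\delta)$ and outputs a communication policy of value at least $\alpha-\delta$ and length at most $100\,N_\alpha(G)/\delta^2$.
\end{theorem}

\subsection{Discarding Light Actions}

Naming an arbitrary action would cost Bob $\lceil\log_2m\rceil$ bits. To avoid this term, let $\rho_a=(\E[r(a;x,y)^2])^{1/2}$, and let $\acts_k$ consist of the $\min\{k,m\}$ actions with the largest $\rho_a$.

\begin{lemma}[Few Actions Suffice]
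\label{lem:prune}
A labeled partition of size $N$ can be relabeled with actions from $\acts_k$ at a loss of at most $2\sqrt{N/k}$ in value.
\end{lemma}
\begin{proof}
Assume $m>k$, and let $a_0$ minimize $\rho_a$ over $\acts_k$. By \eqref{eq:normal}, every $a\notin\acts_k$ has $\rho_a\le\rho_{a_0}\le1/\sqrt k$. Replace each label outside $\acts_k$ by $a_0$. Two applications of Cauchy--Schwarz bound the loss by
\[
\sum_{i:\,a_i\notin\acts_k}\sqrt{\mu(R_i\times C_i)}\,(\rho_{a_i}+\rho_{a_0})
\le\frac2{\sqrt k}\sum_{i=1}^N\sqrt{\mu(R_i\times C_i)}
\le2\sqrt{\frac Nk}.\qedhere
\]
\end{proof}

\subsection{The Protocol and Its Guarantee}

\begin{algorithm}[ht]
\caption{Relax, Round, and Reply}
\label{alg:main}
\begin{algorithmic}[1]
\Require A game $G$ and an integer $k\ge1$.
\For{$N=1,\dots,k$}
\State Solve $\mathrm{SDP}(\acts_k,N)$, and apply Lemma~\ref{lem:round} to obtain messages $b(x)\in\{\pm1\}^k$.
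\State Define $\pi_N$: Alice sends $b=b(x)$, and then Bob names, and Charlie plays, an action in
\[
\argmax_{a\in\acts_k}\sum_{x':\,b(x')=b}\mu(x',y)\,r(a;x',y).
\]
\EndFor
\State Output the policy $\pi_N$ of largest value.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Guarantee for a Fixed Budget]
\label{thm:budget}
Algorithm~\ref{alg:main} runs in deterministic time $\mathrm{poly}(n,m,k)$. Its output has length at most $k+\lceil\log_2k\rceil$ and, for every $\alpha\in[-1,1]$, value at least
\[
\alpha-5\sqrt{N_\alpha(G)/k}.
\]
In particular, $k=\lceil25/\epsilon^2\rceil$ gives value at least $\alpha-\epsilon\sqrt{N_\alpha(G)}$.
\end{theorem}

\begin{proof}
Each program is feasible, by Lemma~\ref{lem:relax} applied to a single rectangle. Alice uses at most $n$ different messages, so each $\pi_N$ can be tabulated and evaluated in polynomial time. The length bound holds because $|\acts_k|\le k$.

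Let $N=N_\alpha(G)$. If $N>k$, the claimed value is below $-1$ and there is nothing to prove. Otherwise we analyze $\pi_N$, supposing at first that its program is solved exactly. By Lemmas~\ref{lem:prune} and~\ref{lem:relax}, the solution satisfies
\begin{equation}
\label{eq:value}
\E\inner{r_{xy},V_yu_x}\ge\alpha-2\sqrt{N/k}.
\end{equation}
Let $\Pi$ be the nearest-point projection onto the convex set $\Delta(\acts_k)$. It does not increase distances. The distribution $\Pi(V_y\hat u_x)$ depends only on $b(x)$ and $y$, so Bob's best reply is at least as good as sampling from it. Thus
\begin{align*}
\pi_N(G)&\ge\E\inner{r_{xy},\Pi(V_y\hat u_x)}\\
&\ge\E\inner{r_{xy},\Pi(V_yu_x)}-\big(\E\norm{V_y(u_x-\hat u_x)}^2\big)^{1/2}
&&(\text{Cauchy--Schwarz and \eqref{eq:normal}})\\
&\ge\E\inner{r_{xy},\Pi(V_yu_x)}-2\sqrt{N/k}
&&(\text{Lemma~\ref{lem:round}}).
\end{align*}
Since $\Pi(V_yu_x)=V_yu_x$, inequality \eqref{eq:value} gives $\pi_N(G)\ge\alpha-4\sqrt{N/k}$.

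It remains to account for numerical precision. The constraints \eqref{eq:sdp} bound the trace of the Gram matrix by $n+N/\min_y\mu_B(y)$, so Fact~\ref{fact:sdp} applies. Use it with $\eta=c/k^2$ for a small constant $c>0$, and divide all the vectors by $1+\eta$. The two norm constraints then hold exactly, so the three displayed inequalities remain valid. Each $V_yu_x$ lies within $O(k\eta)$ of its projection, and \eqref{eq:value} holds up to $O(k\eta)$. For small enough $c$, the extra loss is at most $1/k\le\sqrt{N/k}$.
\end{proof}

As in \citet{BEHR}, doubling removes the need to know the right budget.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\delta\ge2$, any constant action suffices. Otherwise run Algorithm~\ref{alg:main} with $k=1,2,4,\dots$, and stop when its output has value at least $\alpha-\delta$. By Theorem~\ref{thm:budget}, this happens no later than the first $k\ge25N_\alpha(G)/\delta^2$. The final $k$ is therefore at most $50N_\alpha(G)/\delta^2\le50n^2/\delta^2$. This bounds the running time, and the length is at most $2k$.
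\end{proof}

\section{Additional Related Work}

\paragraph{Protocols from inner products.}
Turning a representation by short vectors into a short protocol is an old idea. \citet{KNR} estimate inner products with little communication, and \citet{LS} relate factorization norms to communication complexity. \citet{SZ} and \citet{DKLR} simulate interactive protocols by simultaneous messages at exponential cost. Those simulations start from a prescribed function or distribution. Here the target is unknown, and the program searches for it together with its representation. Lemma~\ref{lem:relax} takes the place of the rank bound of \citet{LMSS}. It can be explicit because we start from a partition and need Bob's norm only on average.

\paragraph{One-bit sketches.}
The randomized counterpart of Lemma~\ref{lem:round} is known. Alice sends the signs of Gaussian projections of her unit vector, as in the hyperplane rounding of \citet{GW}, and Bob correlates them with his own unquantized projections. \citet{ZDH} analyze this asymmetric estimator. We choose the directions and signs greedily to keep the algorithm deterministic.

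\paragraph{Greedy approximation and fourth moments.}
The potential argument in Lemma~\ref{lem:round} follows the greedy proofs of the approximate Carath\'eodory theorem; see \citet{Pisier}, \citet{Jones}, and \citet{MLVW}. Lemma~\ref{lem:signs} is Khintchine's inequality, proved by the fourth moment method of \citet{Berger}. \citet{AN} also use four-wise independent signs to round a semidefinite program deterministically.

\section{Discussion}

\paragraph{Adaptivity.}
Our policy has two messages, and Bob's depends on Alice's. The model and the main theorem of \citet{BEHR} allow this, although their own construction is non-adaptive. They ask whether adaptive protocols can do better. Theorem~\ref{thm:main} improves on their guarantee, but it does not prove a separation. We do not know whether $O(N_\alpha(G)/\delta^2)$ bits can be achieved efficiently with simultaneous messages for every $m$.

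\paragraph{Coarsenings.}
The coarsening theorem of \citet[Theorem 3.3]{BEHR} preserves the values of all short policies at once. We bypass it and do not reprove it. It remains the appropriate tool when a small model of the whole game is wanted.

\paragraph{The best possible length.}
Our bound is linear in the partition number, as is the hardness result of \citet[Theorem 5.2]{BEHR}. That result concerns exactly optimal policies, so it does not settle the best joint dependence on $N_\alpha(G)$ and $\delta$.

\end{document}
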